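# Riemann ζ-Regularisation of Path Integrals with Coulomb and Other Singular Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator of any number of charged particles in an anisotropic oscillator potential and uniform electric and magnetic fields is obtained from a ζ-regularised integral over Fourier coefficients, with the interactions included. These may be arbitrary $L^p(\mathbb R^d)$ potentials with $p>\max(1,d/2)$, so Coulomb forces are allowed. The mass carries the usual $i\varepsilon$, which is removed after the mode cut-off. The result holds for all times and couplings, and the potential is neither smoothed nor averaged. We also explain why the ζ-function gives the correct normalisation, and show that it fails to do so for a time-dependent mass.

## 1. Introduction

This paper concerns the Feynman propagator of interacting charged particles in a harmonic trap and in uniform electric and magnetic fields. Atoms in crossed fields and quantum dots are typical examples.

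Belardinelli [1] treated one particle in the plane without interaction. He expanded the path in a Fourier series, imposed the boundary condition by a delta function, and evaluated the resulting infinite product of Gaussian integrals with $\zeta(0)$ and $\zeta'(0)$. The calculation is partly heuristic and needs a quadratic action. It leaves open why the ζ-function gives the right answer. We prove that the same rule is exact for a large class of non-Gaussian actions.

Singular potentials are well understood when the integral is defined by time slicing. Nelson [2] handled them with a complex mass, a device going back to Gelfand and Yaglom [3] and Cameron [4]. His proof uses the fact that the sliced integral is a product of contractions. A Fourier cut-off couples all times and has no such structure.

The Fourier cut-off belongs instead to the theory of finite-dimensional projections of path space [5, 6]. That theory covers quadratic potentials plus Fourier transforms of finite measures, uniform magnetic fields [7, 8], and certain polynomial potentials [9]. Fresnel integrability has recently been extended to functions of Sjöstrand type [10]. All of these are continuous functions. In imaginary time, the Fourier cut-off is known to fail for attractive Coulomb potentials, and convergence is restored by averaging the potential over the discarded modes [11]. We know of no earlier convergence theorem for the unmodified Fourier integral with Coulomb attraction.

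For complex mass, the total variation of the $N$-mode measure grows exponentially in $N$. The Born series at fixed $N$ is of no help, since its terms need not converge absolutely (Section 4.2). We divide the time interval into about $N$ cells and approximate the path in each cell by Taylor polynomials. Each Taylor coefficient costs a constant factor in total variation, and the approximation error falls faster than this cost grows. This gives a bound uniform in $N$, and Vitali's theorem does the rest.

We remove the cut-off first and the $i\varepsilon$ second. The first limit is pointwise, and the second is a strong operator limit. We make no claim about the opposite order for singular potentials, or about non-uniform magnetic fields.

## 2. Lagrangian

Put $\hbar=1$ and collect the mass-weighted coordinates of all particles in $x\in\mathbb R^D$. The Lagrangian is

$$
\mathcal L=\tfrac12|\dot\gamma|^2+A(\gamma)\cdot\dot\gamma-\Phi(\gamma),\qquad \Phi=U+V .
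$$

Here $A(x)=Bx$, with $B$ a real antisymmetric matrix, describes the magnetic field in the symmetric gauge. The trap and the electric field are contained in $U$, which is any real polynomial of degree at most two. The interaction is

$$
V(x)=V_0(x)+\sum_{a=1}^{n_0}v_a(L_ax).\tag{2.1}
$$

All functions are real and Borel measurable, and we assume:

- $V_0$ is locally bounded and $V_0(x)=o(|x|^2)$ at infinity;
- each $L_a:\mathbb R^D\to\mathbb R^{d_a}$ is linear and onto;
- $v_a\in L^{p_a}(\mathbb R^{d_a})$ with $\max(1,d_a/2)<p_a<\infty$.

After a linear change of variable in $v_a$, we may assume $L_aL_a^t=1$. After moving a bounded function into $V_0$, we may assume that $v_a=0$ wherever $|v_a|\le1$. Then $v_a\in L^s$ for $1\le s\le p_a$.

With $\mathcal M$ the Hardy–Littlewood maximal operator, set

$$
\mu(x)=1+\sum_a\mathcal M\big(|v_a|^{p_a}\big)(L_ax),\qquad \Omega=\{x:\mu(x)<\infty\}.
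$$

The weak $(1,1)$ inequality shows that $\Omega$ has full measure and that $\mu^{1/3}$ is locally integrable. If every $v_a$ is bounded near $L_ax$, then $x\in\Omega$.

Write $\nabla_A=\nabla-iA$. For $\operatorname{Re}z\ge0$, $z\ne0$, define

$$
G_z=-\frac z2\nabla_A^2+i\Phi
$$

on those $\psi\in L^2\cap H^1_{\rm loc}$ for which the distribution $G_z\psi$ lies in $L^2$. The Hamiltonian is

$$
H=-iG_i=-\tfrac12\nabla_A^2+\Phi .
$$

Appendix B shows that $e^{-tG_z}$ is a contraction semigroup and that $H$ is self-adjoint.

## 3. The amplitude as an integral over modes

### 3.1. Fourier cut-off and the ζ-rule

Fix $T>0$ and put $\omega_n=2\pi n/T$. We integrate over the paths

$$
\gamma(t)=x+\frac tT(y-x)+\eta(t),\qquad
\eta(t)=c_0+\sqrt2\sum_{n=1}^N\big(c_n\cos\omega_nt+c_{-n}\sin\omega_nt\big),
$$

with $c_n\in\mathbb R^D$. For $\operatorname{Re}\lambda>0$ define

$$
I_N(x,y;\lambda)=\int\exp\Big(-\frac\lambda2\int_0^T|\dot\gamma|^2dt+i\int_0^T\big(A(\gamma)\cdot\dot\gamma-\Phi(\gamma)\big)dt\Big)\,\delta(\eta(0))\prod_{|n|\le N}dc_n .
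$$

The delta function removes the integral over $c_0$. The value $\lambda=\varepsilon-i$ corresponds to the mass $1+i\varepsilon$, and $\lambda=-i$ gives the weight $e^{iS}$. For $D=2$ the measure is that of [1].

The free integral at $x=y$ is

$$
Z_N=\prod_{n=1}^N\Big(\frac{T}{2\pi\lambda n^2}\Big)^D,
$$

which tends to zero. The rule of [1] replaces this product by

$$
Z_\zeta=\Big[\Big(\frac T{2\pi\lambda}\Big)^{\zeta(0)}e^{2\zeta'(0)}\Big]^D=\Big(\frac{\lambda}{2\pi T}\Big)^{D/2}
$$

and takes the ordinary limit of the remaining factor. The ζ-regularised path integral is therefore

$$
K_\zeta=\lim_{N\to\infty}K_N,\qquad K_N=Z_\zeta\,I_N/Z_N .\tag{3.1}
$$

**Theorem.** *Let $V$ be as in (2.1), and let $T>0$ be arbitrary.*

**(a)** *For $x,y\in\Omega$ and $\operatorname{Re}\lambda>0$, the integrals $I_N$ converge absolutely and the limit (3.1) exists, locally uniformly in $\lambda$. It also exists in $L^2_{\rm loc}(dx\,dy)$.*

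**(b)** *$K_\zeta(x,y;\lambda)$ is the integral kernel of $e^{-TG_{1/\lambda}}$, with $x$ the initial point.*

**(c)** *These operators converge strongly to $e^{-iTH}$ as $\lambda\to-i$. In particular, for compactly supported $\varphi,\psi\in L^2$,*

$$
\langle\varphi,e^{-iTH}\psi\rangle=\lim_{\varepsilon\downarrow0}\,\lim_{N\to\infty}\iint\overline{\varphi(y)}\,K_N(x,y;\varepsilon-i)\,\psi(x)\,dx\,dy .
$$

Caustic times are included. The main step is the following bound, proved in Sections 3.2–3.4.

**Proposition.** *Let $\lambda$ range over a compact subset of $\{\operatorname{Re}\lambda>0\}$, and $x,y$ over a bounded subset of $\Omega$. Then, for all $N$,*

$$
|K_N(x,y;\lambda)|\le C\,\big(\mu(x)\mu(y)\big)^{1/6}.\tag{3.2}
$$

From now on, constants may depend on these two sets, on $T$ and on the Lagrangian. They never depend on $N$.

### 3.2. Integrands that depend on few variables

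Let $\mathcal H=H_0^1([0,T];\mathbb R^D)$ with $\|\eta\|^2=\int|\dot\eta|^2$. Let $\mathcal H_N$ be its subspace of trigonometric polynomials of degree at most $N$. Expanding the quadratic part of the action in $\eta$ gives

$$
\frac{I_N}{Z_N}=e^{-\lambda|y-x|^2/2T+iS_0}\int_{\mathcal H_N}e^{-i\int V(\gamma)dt}\,d\nu_N,
$$

$$
d\nu_N=\Big(\frac\lambda{2\pi}\Big)^{ND}\exp\Big(-\tfrac12\langle\eta,(\lambda-iQ_N)\eta\rangle+i\langle b_N,\eta\rangle\Big)d\eta .
$$

Here $S_0$ is real and $\|b_N\|\le C$. The operator $Q_N$ is the compression to $\mathcal H_N$ of the symmetric operator $Q$ defined by

$$
\tfrac12\langle\eta,Q\eta\rangle=\int_0^T\big(B\eta\cdot\dot\eta-U_2(\eta)\big)dt,
$$

where $U_2$ is the quadratic part of $U$.

We have $\|Q\eta\|\le C\|\eta\|_{L^2}$, and the embedding $\mathcal H\subset L^2$ is Hilbert–Schmidt. Moreover, $B\eta\cdot\dot\eta=0$ when $\eta$ has only one non-zero component. Computing traces in a basis of such paths gives

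$$
\operatorname{tr}Q_N^2+|\operatorname{tr}Q_N|\le C.\tag{3.3}
$$

The total variation of $\nu_N$ is $(|\lambda|/\operatorname{Re}\lambda)^{ND}$. This proves (3.2) for bounded $N$. For large $N$ we use the fact that only the variables present in the integrand contribute to this growth. For the free measure, the observation goes back to Cameron [4].

**Lemma 1.** *There are constants $C\ge 1$ and $\beta>0$ with the following property. Let $\mathbb E$ denote expectation when $\eta/\beta$ is a standard Gaussian vector of $\mathcal H_N$. If a $\nu_N$-integrable function $F$ depends only on $m$ linear functionals of $\eta$, then*

$$
\Big|\int F\,d\nu_N\Big|\le C^{m+1}\,\mathbb E|F| .
$$

*Proof.* Put $P=\lambda-iQ_N$, and extend the scalar product bilinearly. Then

$$
\int e^{i\langle k,\eta\rangle}d\nu_N=\det(1-iQ_N/\lambda)^{-1/2}\exp\Big(-\tfrac12\langle k+b_N,P^{-1}(k+b_N)\rangle\Big).\tag{3.4}
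$$

For real $\kappa$ we have $|1-i\kappa/\lambda|\ge\operatorname{Re}\lambda/|\lambda|$, and hence

$$
\log|1-i\kappa/\lambda|=\kappa\operatorname{Im}(1/\lambda)+O(\kappa^2).
$$

Summing over the eigenvalues of $Q_N$ and using (3.3) bounds the determinant factor. Diagonalising $Q_N$ also gives $\operatorname{Re}P^{-1}\ge c$ and $\|P^{-1}\|\le C$.

We may assume that $F$ is a function of the orthogonal projection onto an $m$-dimensional subspace. Let $\Sigma$ be the compression of $P^{-1}$ to this subspace, and $b'$ the projection of $P^{-1}b_N$. By (3.4), the image of $\nu_N$ has a density equal to a bounded factor times

$$
(2\pi)^{-m/2}(\det\Sigma)^{-1/2}\exp\Big(-\tfrac12\langle u-ib',\Sigma^{-1}(u-ib')\rangle\Big).
$$

The matrix $\Sigma$ is complex symmetric, with $\operatorname{Re}\Sigma\ge c$ and $\|\Sigma\|\le C$. Therefore $\|\Sigma^{-1}\|\le1/c$, $|\det\Sigma|\ge c^m$, and

$$
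\operatorname{Re}\Sigma^{-1}=\Sigma^{-1}(\operatorname{Re}\Sigma)(\Sigma^{-1})^*\ge c/C^2 .
$$

Since $b'$ is bounded, the modulus of the density is at most $C'^{\,m+1}e^{-|u|^2/2\beta^2}$, where $\beta^2=2C^2/c$. ∎

Under $\mathbb E$ the components of $\eta$ are independent. Each component of $\eta(t)$ has variance

$$
\sigma_N(t)^2=\frac{8\beta^2}{T}\sum_{n=1}^N\frac{\sin^2(\omega_nt/2)}{\omega_n^2},\qquad c\min(t,T-t)\le\sigma_N(t)\le C .
$$

For $0<t\le T/2$, the mean of $L_a\gamma(t)$ is thus within $C\sigma_N(t)$ of $L_ax$. Its density is then bounded by a constant times the Gaussian density of variance $2\sigma_N(t)^2$ centred at $L_ax$. Gaussian averages are bounded by the maximal function, so

$$
\mathbb E\,|v_a(L_a\gamma(t))|^{p_a}\le C\mu(x)\qquad(0<t\le T/2).\tag{3.5}
$$

The same holds with $\mu(y)$ for $T/2\le t<T$. Hence $\int|V(\gamma)|dt$ is finite for almost every $\eta$, and $I_N$ converges absolutely.

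### 3.3. Expansion over time cells

Let $N_*$ be a large constant, and put $M=\lfloor N/N_*\rfloor$ and $h=T/M$. We may assume $M\ge6$. The cells are the intervals $J_j=[(j-1)h,jh]$, $1\le j\le M$.

The next lemma, proved in Appendix A, fixes $N_*$. It says that the path retains Brownian randomness between separated cells, and has an independent random velocity inside each of them. It is a form of Berman's local nondeterminism [12] for truncated series.

**Lemma 2.** *There are constants $N_*\ge1$ and $c_*>0$ with the following property. Let $2\le j_1<\dots<j_n\le M-1$ with $j_{k+1}-j_k\ge2$, and let $t_k\ne s_k$ lie in $J_{j_k}$. Then, jointly in law,*

$$
\eta(t_k)=c_*w(t_k)+\rho_k,\qquad
\eta(s_k)=c_*w(t_k)+c_*\frac{s_k-t_k}{\sqrt h}\,\mathcal N_k+\rho_k' .
$$

*Here $w$ is a standard Brownian bridge in $\mathbb R^D$ on $[0,T]$, and the $\mathcal N_k$ are standard normal vectors. The objects $w,\mathcal N_1,\dots,\mathcal N_n$ and $(\rho_k,\rho_k')_{k\le n}$ are independent.*

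Let $g_r$ be the centred Gaussian density of covariance $r^2$ times the identity. For a constant $\Theta>1$ chosen below, and $\ell\ge0$, put

$$
R_\ell=\Theta^\ell,\qquad r_\ell=\sqrt h\,R_\ell^{-8},\qquad
v_a^{[\ell]}=v_a\mathbf 1_{\{|v_a|\le R_\ell\}},\qquad v_{a,\ell}=g_{r_\ell}*v_a^{[\ell]} .
$$

Then $v_{a,0}=0$, and $v_{a,\ell}$ has Lipschitz constant at most $Ch^{-1/2}\Theta^{9\ell}$.

For $\ell\ge1$, let $\gamma_{j\ell}$ be the Taylor polynomial of $\gamma$ of degree $\ell-1$ at the left end of $J_j$. Define

$$
W_j=\sum_a\int_{J_j}v_a(L_a\gamma)\,dt,\qquad
W_{j\ell}=\sum_a\int_{J_j}v_{a,\ell}(L_a\gamma_{j\ell})\,dt,\qquad W_{j0}=0 .
$$

The function $W_{j\ell}$ depends on $\ell D$ linear functionals of $\eta$. Its error satisfies

$$
|W_j-W_{j\ell}|\le\sum_a|X^a_{j\ell}|+Y_{j\ell},\qquad
X^a_{j\ell}=\int_{J_j}(v_a-v_{a,\ell})(L_a\gamma)\,dt,\tag{3.6}
$$

where $Y_{j0}=0$ and

$$
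Y_{j\ell}=C\sqrt h\;\Theta^{9\ell}\sum_{m\ge\ell}\frac{h^m}{m!}\big|\gamma^{(m)}((j-1)h)\big|\qquad(\ell\ge1).
$$

For fixed $N$ we have $Y_{j\ell}\to0$ as $\ell\to\infty$, because $\gamma$ is entire. Estimates (3.11) and (3.12) below give $\mathbb E|X^a_{j\ell}|\to0$. Thus $W_{j\ell}\to W_j$ in probability, and so also in measure for $|\nu_N|$.

Put $\Delta_{j\ell}=e^{-iW_{j\ell}}-e^{-iW_{j,\ell-1}}$, so that

$$
e^{-iW_{j\ell'}}=1+\sum_{\ell=1}^{\ell'}\Delta_{j\ell}.
$$

Multiply these sums over $j$, and expand $e^{-i\int V_0}$ in its power series. The series may be integrated term by term, because $V_0=o(|x|^2)$ makes $e^{\int|V_0|}$ integrable for $|\nu_N|$.

A term containing $n$ factors $V_0(\gamma(t_k))$ and the factors $\Delta_{j\ell_j}$ depends on at most $D(n+\sum_j\ell_j)$ functionals. Apply Lemma 1 to each term, sum, and let $\ell'\to\infty$. This gives

$$
|K_N|\le C\,\mathbb E\Big[e^{C_0\int|V_0(\gamma)|dt}\prod_{j=1}^M\Big(1+\sum_{\ell\ge1}C_0^\ell|\Delta_{j\ell}|\Big)\Big],\tag{3.7}
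$$

where $C_0\ge1$ does not depend on $\Theta$.

### 3.4. Estimation of the product

We have

$$
|\Delta_{j\ell}|\le\min(2,|W_j-W_{j\ell}|)+\min(2,|W_j-W_{j,\ell-1}|).
$$

By (3.6), the product in (3.7) is therefore at most $e^Y\prod_{a,j}P_j^a$, where

$$
Y=2\sum_{j,\ell}C_0^{\ell+1}Y_{j\ell},\qquad
P_j^a=1+2\sum_{\ell\ge0}C_0^{\ell+1}\min(2,|X^a_{j\ell}|).
$$

Divide the cells into six classes. The first and last cells form one class each. The others are classified by the parity of $j$ and by whether $j\le M/2$.

We apply Hölder's inequality with $q=6n_0+2$ factors. They are the $V_0$ factor, $e^Y$, and the product of the $P_j^a$ over each class, for each $a$. It remains to bound their $q$-th moments.

For $0\le s\le2$ and $b\ge0$, convexity gives $(1+bs)^q\le1+s(1+2b)^q$. Combining this with Jensen's inequality for the weights $2^{-\ell-1}$ yields

$$
(P_j^a)^q\le1+\sum_{\ell\ge0}C_1^{\ell+1}|X^a_{j\ell}|,\qquad C_1=(10C_0)^q .\tag{3.8}
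$$

Thus only first powers of the $X^a_{j\ell}$ occur. Choose $p_a'$ with $\max(1,d_a/2)<p_a'<p_a$, and put

$$
\delta=\min_a\min(1,\;p_a/p_a'-1).
$$

We now fix $\Theta$ by $\Theta^\delta=2C_1$.

**The $V_0$ factor.** The quadratic form $\int|\eta|^2$ has bounded trace on $\mathcal H_N$. Hence $\mathbb E\exp(c\int|\eta|^2)\le C$ for some $c>0$. Since $V_0=o(|x|^2)$, the $q$-th moment of this factor is bounded.

**The Taylor remainders.** For $m\ge1$, each component of $\eta^{(m)}(t)$ has variance $(2\beta^2/T)\sum_{n\le N}\omega_n^{2m-2}$. Since $Nh\le2N_*T$, each component of $h^m\eta^{(m)}(t)$ has variance at most $C^mh$. The straight line from $x$ to $y$ contributes a bounded amount to $Y$. Therefore

$$
Y\le C+\sum_{j=1}^M\sum_{m\ge1}\frac{h\,C^m}{m!}\,|\mathcal N_{jm}|,
$$

where each $\mathcal N_{jm}$ is a standard normal vector. The coefficients have a bounded sum. Jensen's inequality then gives $\mathbb Ee^{qY}\le C$, without any independence.

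**The interior cells.** Fix $a$ and omit it from the notation. Write

$$
v-v_\ell=(v-v^{[\ell]})+u_\ell,\qquad u_\ell=v^{[\ell]}-g_{r_\ell}*v^{[\ell]} .
$$

As $v$ has no smoothness, we have no rate of decay for $u_\ell$ itself. The decay comes from averaging along the path.

Apply the inequality $|b|\le h/R_\ell+(R_\ell/h)b^2$ to $b=\int_{J_j}u_\ell(L\gamma)dt$. This gives

$$
|X_{j\ell}|\le\frac1h\iint_{J_j\times J_j}\phi_\ell\big(L\gamma(t),L\gamma(s)\big)\,dt\,ds,\tag{3.9}
$$

$$
\phi_\ell(\xi,\xi')=|v-v^{[\ell]}|(\xi)+R_\ell^{-1}+R_\ell\,u_\ell(\xi)u_\ell(\xi').
$$

We shall also use

$$
g_\sigma*u_\ell=(g_\sigma-g_\sigma*g_{r_\ell})*v^{[\ell]},\qquad
\|g_\sigma-g_\sigma*g_{r}\|_1\le C\min(1,r/\sigma)\le C\sqrt{r/\sigma}.\tag{3.10}
$$

Take cells $j_1<\dots<j_n$ from one class, and levels $\ell_1,\dots,\ell_n$. After reversing time if necessary, all these cells lie in $[0,2T/3]$. Multiply the inequalities (3.9), take expectations, and use Lemma 2 at fixed $t_k,s_k$. (Fubini's theorem applies: the $u_\ell$ are bounded, and the estimate below with $u_\ell$ omitted gives integrability.)

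Condition on $(\rho_k,\rho_k')_k$ and average over the $\mathcal N_k$. The $k$-th factor becomes $f_k(c_*Lw(t_k))$, where, with $\ell=\ell_k$,

$$
f_k(\xi)=|v-v^{[\ell]}|(\xi+e_k)+R_\ell^{-1}+R_\ell\,u_\ell(\xi+e_k)\,(g_\sigma*u_\ell)(\xi+e_k').
$$

Here $e_k,e_k'$ are fixed vectors and $\sigma=c_*|s_k-t_k|/\sqrt h$. We have

$$
\|v-v^{[\ell]}\|_{p'}\le CR_\ell^{1-p/p'},\qquad \|v^{[\ell]}\|_{2p'}^2\le R_\ell\|v\|_{p'} .
$$

With (3.10) and Hölder's inequality, these give

$$
\|f_k\|_{L^{p'}+L^\infty}\le CR_\ell^{-\delta}+CR_\ell^{-2}\Big(\frac h{|s_k-t_k|}\Big)^{1/2},
$$

uniformly in $e_k,e_k'$. The mean of the right side over $s_k\in J_{j_k}$ is at most $CR_\ell^{-\delta}$.

Put $t_0=0$ and $\tau_k=t_k-t_{k-1}$. Given the earlier values of $w$, the vector $Lw(t_k)$ is an isotropic Gaussian of variance

$$
\tau_k\,\frac{T-t_k}{T-t_{k-1}}\ge\frac{\tau_k}3 .
$$

So the conditional expectation of $|f_k|$ is at most $C\tau_k^{-\vartheta}\|f_k\|_{L^{p'}+L^\infty}$, where $\vartheta=d/(2p')<1$. Integrating successively for $k=n,\dots,1$, we obtain

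$$
\mathbb E\prod_{k=1}^n|X_{j_k\ell_k}|\le C^n\,\Theta^{-\delta\sum_k\ell_k}\int_{J_{j_1}\times\dots\times J_{j_n}}\prod_{k=1}^n\tau_k^{-\vartheta}\,dt .\tag{3.11}
$$

Now expand the product of the right sides of (3.8). The sums over the levels converge by the choice of $\Theta$. For each $n$, the domains of integration are disjoint parts of the simplex $0<t_1<\dots<t_n<T$. Dirichlet's integral gives

$$
\mathbb E\prod_{j\in\text{class}}P_j^{\,q}\le\sum_{n\ge0}\frac{\big(C\,\Gamma(1-\vartheta)\,T^{1-\vartheta}\big)^n}{\Gamma\big(1+n(1-\vartheta)\big)}<\infty .
$$

**The end cells.** By symmetry it suffices to treat $j=1$. From (3.5),

$$
\mathbb E\int_0^h|v-v^{[\ell]}|(L\gamma)\,dt\le ChR_\ell^{1-p}\mu(x).
$$

For the part $u_\ell$, fix distinct $t,s\in(0,h)$. Given $\eta(t)$, each component of $\eta(s)$ has conditional standard deviation

$$
\sigma=\beta\sup_f\frac{|f(s)|}{\|f'\|_2}.
$$

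The supremum is over non-zero real trigonometric polynomials of degree at most $N$ with $f(0)=f(t)=0$. With $m=\lfloor M/2\rfloor$, take

$$
f(\tau)=\sin\frac{\pi\tau}T\,\sin\frac{\pi(\tau-t)}T\,\Big(\frac{\sin(\pi m\tau/T)}{m\sin(\pi\tau/T)}\Big)^4 .
$$

Its degree is $2m-1\le M$, and $|f(s)|\ge c\,s|s-t|$. For $|\tau|\le T/2$ we have $|f(\tau)|\le Ch^2(1+|\tau|/h)^{-2}$. Hence $\|f'\|_2\le\omega_M\|f\|_2\le Ch^{3/2}$, and

$$
\sigma\ge c\,s|s-t|\,h^{-3/2}.
$$

Conditioning on $\eta(t)$ and using (3.10) in the supremum norm gives

$$
\mathbb E\Big(\int_0^hu_\ell(L\gamma)dt\Big)^2\le CR_\ell^2\int_0^h\!\!\int_0^h\frac{R_\ell^{-4}\,h}{\sqrt{s|s-t|}}\,dt\,ds\le Ch^2R_\ell^{-2}.
$$

Altogether,

$$
\mathbb E|X_{1\ell}|\le Ch\,\Theta^{-\delta\ell}\mu(x).\tag{3.12}
$$

By (3.8), $\mathbb EP_1^{\,q}\le C\mu(x)$. Likewise $\mathbb EP_M^{\,q}\le C\mu(y)$.

Hölder's inequality now bounds (3.7) by $C(\mu(x)\mu(y))^{n_0/q}$. Since $n_0/q<1/6$, the Proposition is proved. ∎

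### 3.5. Removal of the cut-off

First let $\lambda>0$. Let $\gamma$ be the Brownian bridge from $x$ to $y$ with variance parameter $1/\lambda$, represented by its random Fourier series. Its truncation $\gamma_N$ is its conditional expectation given the modes $|n|\le N$. We have

$$
K_N=Z_\zeta\,e^{-\lambda|y-x|^2/2T}\;\mathbb E\exp\Big(i\int A(\gamma_N)\cdot d\gamma_N-i\int\Phi(\gamma_N)dt\Big),\tag{3.13}
$$

where $\mathbb E$ now refers to this bridge.

The stochastic integral $\int A(\gamma)\cdot d\gamma$ is the $L^2$ limit of the sums $\sum_kB\gamma(t_k)\cdot\gamma(t_{k+1})$. Because $B$ is antisymmetric, these sums contain only products of different, hence independent, components. Their conditional expectations are thus the same sums for $\gamma_N$. It follows that $\int A(\gamma_N)\cdot d\gamma_N$ is the conditional expectation of the stochastic integral, and converges to it in $L^2$.

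For fixed $0<t<T$, the densities of the $\gamma_N(t)$ are bounded by a fixed multiple of the density of $\gamma(t)$. Approximating $\Phi$ by continuous functions of compact support shows that $\Phi(\gamma_N(t))\to\Phi(\gamma(t))$ in $L^1$. Estimate (3.5) holds for any $\beta$ and also for $N=\infty$. It bounds these $L^1$ norms uniformly in $t$ and $N$. Hence $\int\Phi(\gamma_N)dt\to\int\Phi(\gamma)dt$ in $L^1$.

So for $\lambda>0$, (3.13) converges to the same expression with $\gamma$ in place of $\gamma_N$.

The functions $K_N$ are holomorphic in $\operatorname{Re}\lambda>0$ and locally bounded by (3.2). By Vitali's theorem they converge locally uniformly on this half-plane. The right side of (3.2) is locally square integrable, so they also converge in $L^2_{\rm loc}$. This proves (a).

## 4. Propagator

### 4.1. Identification of the limit

The following lemma is proved in Appendix B.

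**Lemma 3.** *The operators $e^{-tG_z}$, $t\ge0$, form a contraction semigroup, holomorphic in $z$ for $\operatorname{Re}z>0$, and $H$ is self-adjoint. Suppose that $z_k\to z\neq0$ in the closed right half-plane, and that real potentials $\Phi_k$ converge pointwise to $\Phi$ with $|\Phi_k|\le|\Phi|$. Then the corresponding semigroups converge strongly.*

Let $\lambda>0$. For a bounded potential, the Feynman–Kac–Itô formula [13] states that the kernel of $e^{-TG_{1/\lambda}}$ is (3.13) with $\gamma$ in place of $\gamma_N$. (The formula for real potentials extends to imaginary ones by analyticity in the coupling constant.)

Apply this to $\Phi_k=\Phi\mathbf 1_{\{|\Phi|\le k\}}$ and let $k\to\infty$. Lemma 3 and dominated convergence give

$$
\langle\varphi,e^{-TG_{1/\lambda}}\psi\rangle=\iint\overline{\varphi(y)}\,K_\zeta(x,y;\lambda)\,\psi(x)\,dx\,dy
$$

for compactly supported $\varphi,\psi\in L^2$. Both sides are holomorphic in $\operatorname{Re}\lambda>0$, which proves (b).

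Finally, $1/\lambda\to i$ as $\lambda\to-i$, and $G_i=iH$. Lemma 3 gives (c), and the Theorem is proved. ∎

### 4.2. Special cases

**No interaction.** Let $V=0$, and suppose that $T$ is not a caustic time, that is, $1+Q$ is invertible. Since $Q_N\to Q$ in norm, formula (3.4) continues $K_N$ to a fixed disc about $\lambda=-i$ for all large $N$, with a uniform bound. By Vitali's theorem the two limits commute, and both are pointwise. For $D=2$, the number $K_\zeta(0,0;-i)$ is the amplitude evaluated in [1].

**Coulomb systems.** The function $|\xi|^{-1}$ is bounded outside the unit ball. Inside it, it belongs to $L^p(\mathbb R^3)$ for $p<3$ and to $L^p(\mathbb R^2)$ for $p<2$. The Theorem therefore covers any number of particles in space or in the plane, with arbitrary charges and with or without fixed nuclei. The set $\Omega$ contains every configuration without a collision. The same holds for $|\xi|^{-\alpha}$ with $0<\alpha<2$. Yukawa potentials and square wells are covered as well.

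For these systems one cannot argue through moments of the interaction at fixed $N$. Take $D=3$, $V=-1/|x|$ and any $N\ge1$. The vectors $\gamma(T/2)$ and $\dot\gamma(T/2)$ are independent non-degenerate Gaussians. For small $s$ and a suitable $C$, the event

$$
|\gamma(T/2)|\le s^2,\qquad|\dot\gamma(T/2)|\le s,\qquad\sup|\ddot\gamma|\le C
$$

has probability at least $c_Ns^9$. On this event $\int dt/|\gamma|\ge c/s$, so the ninth moment of $\int dt/|\gamma|$ is infinite. Consequently the ninth Born term is not absolutely convergent, and the imaginary-time Fourier integral is infinite for every $N$. The proof above avoids this through the bound $|\Delta_{j\ell}|\le2$ in each cell.

## 5. The role of the ζ-function

### 5.1. Why the rule works

The question raised in [1] has an answer in two parts. First, the Theorem shows that $Z_N$ is the only factor that needs regularising. Neither the fields nor the interactions produce another. The product $Z_N$ tends to zero even for $\lambda>0$, where the free integrand is positive. Its vanishing is thus a matter of normalisation and not of cancellation between paths.

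Second, Stirling's formula, whose constant is $\sqrt{2\pi}=e^{-\zeta'(0)}$, gives

$$
\frac{Z_\zeta}{Z_N}=\Big(\frac{N+\frac12}{e}\sqrt{\frac{2\pi\lambda}{T}}\Big)^{(2N+1)D}\big(1+O(1/N)\big).
$$

Put $\Delta t=T/(2N+1)$. The map from the coefficients $c_n$ to the values $\eta(j\Delta t)$, $0\le j\le2N$, is $\sqrt{2N+1}$ times an orthogonal map. Hence

$$
\frac{Z_\zeta}{Z_N}\prod_{|n|\le N}dc_n=\big(1+O(1/N)\big)\prod_{j=0}^{2N}\Big(\frac\pi e\sqrt{\frac{\lambda}{2\pi\Delta t}}\Big)^Dd\eta(j\Delta t).
$$

The right side is Feynman's measure, with one extra constant $\pi/e$ per coordinate and sample point. The ζ-rule therefore amounts to a normalisation that depends only on the mass and the mesh. A fixed factor per sample point is invisible to the rule, because the regularised number of points is $2\zeta(0)+1=0$.

### 5.2. A time-dependent mass

This explanation depends on the form of the kinetic term. Take $D=1$ and $\mathcal L=\frac12m(t)\dot\gamma^2$, with $m$ smooth, positive and $T$-periodic. Let $\hat m_k$ and $l_k$ be the Fourier coefficients of $m$ and $\log m$, and let $\mathsf T_N=(\hat m_{j-k})_{|j|,|k|\le N}$.

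The velocity $\dot\eta$ has no zero mode, so the relevant determinant is that of $\mathsf T_N$ with its middle row and column deleted. By Cramer's rule,

$$
I_N(0,0;\lambda)=Z_N\,\big[\det\mathsf T_N\cdot(\mathsf T_N^{-1})_{00}\big]^{-1/2}.
$$

Since $m$ is bounded above and below, $\mathsf T_N^{-1}$ converges strongly to multiplication by $1/m$. Thus $(\mathsf T_N^{-1})_{00}\to T^{-1}\int_0^Tdt/m$. The strong Szegő theorem [14] states that

$$
\det\mathsf T_N=\exp\Big((2N+1)l_0+\sum_{k\ge1}k|l_k|^2+o(1)\Big).
$$

The ζ-rule replaces $Z_N$ by $Z_\zeta$ and $2N+1$ by $0$. It returns

$$
\Big(\frac{\lambda}{2\pi\int_0^Tdt/m}\Big)^{1/2}\exp\Big(-\frac12\sum_{k\ge1}k|l_k|^2\Big).
$$

The first factor alone is the true kernel, as the time change $dt\mapsto dt/m$ shows. So in this example the rule is correct if and only if $m$ is constant. Szegő and spectral ζ-determinants are compared in a different setting in [15].

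## Appendix A. Proof of Lemma 2

It suffices to treat $D=1$ and $\beta=1$. Put $t_0=0$, $t_{n+1}=T$ and $\tau_k=t_k-t_{k-1}\ge h$. Let $\mathcal D$ be the space of vectors $\mathsf d=(\alpha_1,\dots,\alpha_{n+1},\theta_1,\dots,\theta_n)$ with $\sum\alpha_k=0$, normed by

$$
\|\mathsf d\|^2=\sum_k\alpha_k^2/\tau_k+h\sum_k\theta_k^2 .
$$

For a periodic $f\in H^1$ of mean zero, define $\mathcal Rf\in\mathcal D$ by

$$
\alpha_k=\int_{t_{k-1}}^{t_k}f,\qquad\theta_k=\frac1{s_k-t_k}\int_{t_k}^{s_k}f .
$$

On each cell, $h\sup f^2\le\int f^2+2h\int|ff'|$. Together with the Cauchy–Schwarz inequality, this gives

$$
\|\mathcal Rf\|^2\le2\|f\|_2^2+2h\|f\|_2\|f'\|_2 .\tag{A.1}
$$

We construct a linear right inverse $\mathcal S$ of $\mathcal R$. Let $f_1$ equal $\theta_k$ on $J_{j_k}$, fall linearly to zero within distance $h/3$ on each side, and vanish elsewhere. Then $\|f_1\|_2+h\|f_1'\|_2\le C\|\mathsf d\|$.

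Each interval $(t_{k-1},t_k)$ contains an unused cell. It therefore contains an interval of length at least $\tau_k/9$ on which $f_1=0$. On that interval add a symmetric tent function with integral $\alpha_k-\int_{t_{k-1}}^{t_k}f_1$. Its squared $L^2$ norm is at most

$$
C\Big(\alpha_k^2/\tau_k+\int_{t_{k-1}}^{t_k}f_1^2\Big),
$$

and the norm of its derivative is at most $C/h$ times its norm. The resulting function $\mathcal S\mathsf d$ is periodic, has mean zero, and satisfies

$$
\mathcal R\mathcal S\mathsf d=\mathsf d,\qquad\|\mathcal S\mathsf d\|_2+h\|(\mathcal S\mathsf d)'\|_2\le C\|\mathsf d\|,
$$

with an absolute constant $C$.

Let $\Pi_N$ be the Fourier projection onto degrees at most $N$. The error $f=(1-\Pi_N)\mathcal S\mathsf d$ satisfies

$$
\|f'\|_2\le C\|\mathsf d\|/h,\qquad\|f\|_2\le\|f'\|_2/\omega_N\le C\|\mathsf d\|/N_* .
$$

By (A.1), $\|1-\mathcal R\Pi_N\mathcal S\|\le\frac12$ once $N_*$ is a sufficiently large absolute constant.

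Let $\mathcal R_N$ be the restriction of $\mathcal R$ to the mean-zero trigonometric polynomials of degree at most $N$, with the $L^2$ norm. By a Neumann series, $\mathcal R_N$ has a right inverse of norm at most $2C$. Hence $\mathcal R_N\mathcal R_N^*\ge c_*^2$ with $c_*=1/(2C)$.

Now $\dot\eta$ is the standard Gaussian vector of this polynomial space, so $\mathcal R\dot\eta$ has covariance $\mathcal R_N\mathcal R_N^*$. In law it is therefore $c_*$ times the standard Gaussian vector of $\mathcal D$, plus an independent Gaussian vector. For the standard Gaussian vector of $\mathcal D$, the $\alpha_k$ are the increments of a Brownian bridge, and $\theta_k=\mathcal N_k/\sqrt h$ independently. For $\mathcal R\dot\eta$ we have

$$
\eta(t_k)=\alpha_1+\dots+\alpha_k,\qquad\eta(s_k)=\eta(t_k)+(s_k-t_k)\theta_k .
$$

The lemma follows. ∎

## Appendix B. Proof of Lemma 3

We adapt the cut-off argument familiar from proofs of essential self-adjointness; compare [16]. The Sobolev and diamagnetic inequalities give, for every $\epsilon>0$ and all compactly supported $f\in H^1$,

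$$
\int|\Phi||f|^2\le\epsilon\|\nabla_Af\|^2+C_\epsilon\int(1+|x|^2)|f|^2 .\tag{B.1}
$$

Only this bound is used below, so the argument also applies to $-\Phi$ and to the $\Phi_k$.

**Energy identity.** Let $\psi\in L^2\cap H^1_{\rm loc}$ solve $(1+G_z)\psi=f$ with $f\in L^2$. For $\rho\ge1$, take a smooth $0\le\chi\le1$, equal to $1$ on $|x|\le\rho$ and supported in $|x|<2\rho$, with $|\nabla\chi|\le C/\rho$. Testing the equation with $\chi^2\psi$ gives

$$
\|\chi\psi\|^2+\frac z2\|\chi\nabla_A\psi\|^2+z\langle\psi\nabla\chi,\chi\nabla_A\psi\rangle+i\int\Phi|\chi\psi|^2=\langle\chi^2\psi,f\rangle .
$$

Solve for the second term, take moduli, and use (B.1). This yields

$$
\|\chi\nabla_A\psi\|\le C\rho\,(\|\psi\|+\|f\|),\tag{B.2}
$$

locally uniformly in $z\ne0$. The third term is then $O(\|\psi\|_{L^2(|x|>\rho)})$, which tends to zero as $\rho\to\infty$. Taking real parts, we obtain

$$
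\|\psi\|^2+\tfrac12\operatorname{Re}z\,\|\nabla_A\psi\|^2=\operatorname{Re}\langle\psi,f\rangle,\tag{B.3}
$$

where the middle term is absent if $\operatorname{Re}z=0$. So $G_z$ is accretive and solutions are unique.

**Existence.** On $H_0^1(\{|x|<n\})$ consider the bounded form

$$
\|\psi\|^2+\frac z2\|\nabla_A\psi\|^2+i\int\Phi|\psi|^2 .
$$

Its real part is at least $\|\psi\|^2$. Together with (B.1), this shows that its modulus is at least $c_n\|\psi\|_{H^1}^2$. The Lax–Milgram theorem gives a solution $\psi_n$ of the Dirichlet problem with $\|\psi_n\|\le\|f\|$. It is holomorphic in $z$ for $\operatorname{Re}z>0$.

Estimate (B.2) holds for $\psi_n$ when $2\rho<n$. So every subsequence has a weak limit point in $L^2$ and $H^1_{\rm loc}$, and this limit solves $(1+G_z)\psi=f$. By uniqueness the whole sequence converges weakly. Thus $G_z$ is maximal accretive, and $-G_z$ generates a contraction semigroup.

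The resolvent $(1+G_z)^{-1}$ is a bounded weak limit of holomorphic functions, so it is holomorphic. The same holds with any positive number in place of $1$. Therefore $e^{-tG_z}=\lim_n(1+tG_z/n)^{-n}$ is holomorphic too.

For $z=i$, identity (B.3) shows that $H$ is symmetric, and we have shown that $1+iH$ is onto. Replacing $(z,\Phi)$ by $(-i,-\Phi)$ shows that $1-iH$ is onto. Hence $H$ is self-adjoint.

**Continuity.** Let $\psi_k$ solve the equation with data $(z_k,\Phi_k,f)$. By (B.2) and (B.3), the sequence is bounded in $L^2$ and in $H^1_{\rm loc}$. For a test function $\varphi$, the Cauchy–Schwarz inequality and (B.1) give

$$
\Big|\int(\Phi_k-\Phi)\psi_k\bar\varphi\Big|\le C\Big(\int|\Phi_k-\Phi||\varphi|^2\Big)^{1/2}\to0 .
$$

Every weak limit point thus solves the equation with data $(z,\Phi,f)$, and so $\psi_k\rightharpoonup\psi$. Identity (B.3) and weak lower semicontinuity give $\limsup\|\psi_k\|\le\|\psi\|$. Hence $\psi_k\to\psi$ in norm. By the Trotter–Kato theorem [17], strong convergence of these resolvents implies strong convergence of the contraction semigroups. ∎
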